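\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sss}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\Mo}{\mathfrak{Mo}}
\newcommand{\An}{\mathfrak{Ring}}
\newcommand{\Mr}{\mathfrak{MR}}
\newcommand{\salg}{\mathfrak S}
\DeclareMathOperator{\Hom}{Hom}

\title[Monoids and rings as $\Gamma$-rings]{On monoids and rings as Segal's $\Gamma$-rings\\ a proof in coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Connes and Consani that the category glued from pointed commutative monoids and commutative rings embeds fully faithfully in the category of Segal's $\Gamma$-rings. The $\Gamma$-ring of a monoid and that of a ring both consist of summable families, and are governed by the same formulas. One naturality identity then determines all the morphisms between them. We also show that the one-element monoid has to be excluded from the statement, and that it is the only exception.
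\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Segal's $\Gamma$-rings, also called $\sss$-algebras, originate in stable homotopy theory \cite{Se74,DGM}. In \cite{CC16}, A.~Connes and C.~Consani proposed their discrete version as a common ground for several approaches to geometry over $\F_1$. In this setting a pointed monoid $M$ is represented by its spherical algebra $\sss M$, and a ring $R$ by its Eilenberg--MacLane algebra $HR$. Earlier, in \cite{CC10}, they had defined $\F_1$-schemes as functors on a category $\Mr$, in which monoids and rings are joined by a construction of P.~Cartier. Theorem~3.1 of \cite{CC19}, the starting point of the affine geometry developed in that paper, reconciles the two points of view: the functors $M\mapsto\sss M$ and $R\mapsto HR$ combine into a fully faithful functor on $\Mr$. We refer to \cite{CK} for the place of this result in the subject.

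The proof in \cite{CC19} has four separate parts. The morphisms out of $\sss M$ are obtained from an adjunction. The morphisms $HR\to HR'$ are obtained from a quoted result. The morphisms $HR\to\sss M$ are ruled out by a fixed point argument. Finally, the composition laws of the two categories have to be compared.

In this note we prove the whole theorem (Theorem~\ref{main}) by the argument that was previously used for the second part alone. The idea is to compute a morphism from the coordinates of its target, and to make no use of the freeness of its source. An element of $HR$ is a finite family in $R$, while an element of $\sss M$ is a finite family in $M$ with at most one non-zero term. Naturality forces a morphism between any two of these algebras to act term by term, through a single map of sets which respects the available sums. There is no morphism from a ring to a monoid because the pair $(1,1)$ would have no image. The composition laws agree because both are the composition of maps.

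In Section~\ref{sectcoord} we write the algebras $HR$ and $\sss M$ in coordinates. In \S\ref{sectmr} we recall the definition of $\Mr$, and in \S\ref{sectthm} we prove the theorem. These two sections take only definitions from the literature. Section~\ref{sectrel} compares the proof with earlier ones and gives the origin of its ingredients.

\section{$\sss$-algebras in coordinates}\label{sectcoord}

The purpose of this section is to describe the algebra of a ring and the algebra of a monoid by one set of formulas.

Rings are commutative and unital, and the zero ring is allowed. A \emph{monoid} is a commutative multiplicative monoid with a unit $1$ and an absorbing element $0\neq1$, which serves as its base point (see Remark~\ref{trivial} for the case $0=1$). Homomorphisms preserve $0$ and $1$. The two categories are denoted by $\An$ and $\Mo$.

\subsection{The algebras $HR$ and $\sss M$}

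For a finite set $I$ we put $I_+=I\sqcup\{*\}$, so that $I_+\wedge J_+=(I\times J)_+$. We write $n_+$ when $I=\{1,\dots,n\}$. An \emph{$\sss$-algebra} $A$ is a pointed functor from finite pointed sets to pointed sets, with a natural product and a natural unit
\[
A(I_+)\wedge A(J_+)\to A(I_+\wedge J_+),\qquad \eta:I_+\to A(I_+),
\]
subject to the associativity and unit axioms \cite[\S2.3]{CC16}. We write $\alpha_*$ for $A(\alpha)$. A morphism is a natural transformation which commutes with products and units, and its \emph{first level} is its component at $1_+$. We let $\salg$ be the resulting category. Whether or not one requires its objects to be commutative has no effect on what follows.

For a ring $R$ one has $HR(I_+)=R^I$, pointed by the zero family. The action of a pointed map $\alpha:I_+\to J_+$, the product and the unit are
\begin{equation}\label{ring}
(\alpha_*a)_j=\sum_{\alpha(i)=j}a_i,\qquad (a\cdot b)_{(i,j)}=a_ib_j,\qquad \eta(i)=e_i,
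\end{equation}
where $e_i$ has $1$ in position $i$ and $0$ elsewhere, and $e_*=0$. For a monoid $M$ one has $\sss M(I_+)=M\wedge I_+$, with
\begin{equation}\label{monoid}
\alpha_*(u\wedge i)=u\wedge\alpha(i),\qquad (u\wedge i)\cdot(v\wedge j)=uv\wedge(i,j),\qquad \eta(i)=1\wedge i.
\end{equation}
A homomorphism $f$ acts by $(a_i)\mapsto(f(a_i))$ in the first case, and by $u\wedge i\mapsto f(u)\wedge i$ in the second.

\subsection{Summable families}

Let $P$ be a ring or a monoid; a ring and its underlying monoid count as different objects. We let $\cF P$ stand for $HP$ if $P$ is a ring, and for $\sss P$ if $P$ is a monoid.

\begin{defn}
A finite family $a\in P^I$ is \emph{summable} if $P$ is a ring, or if at most one of the $a_i$ is non-zero. In a monoid, the sum of a summable family is its non-zero term, or $0$ if there is none.
\end{defn}

Subfamilies of a summable family are summable, so \eqref{ring} makes sense for summable families in either case.

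\begin{lem}\label{coord}
The set $\cF P(I_+)$ is the set of summable families in $P^I$, and the structure of $\sss$-algebra of $\cF P$ is given by \eqref{ring}.
\end{lem}

\begin{proof}
For a ring this is the definition. For a monoid, identify $u\wedge i$ with the family $ue_i$. This is a pointed bijection from $P\wedge I_+$ to the summable families. On these, \eqref{ring} reads $\alpha_*(ue_i)=ue_{\alpha(i)}$, $ue_i\cdot ve_j=uv\,e_{(i,j)}$ and $\eta(i)=e_i$, which is \eqref{monoid}.
\end{proof}

In particular $\cF P(1_+)=P$, with base point $0$, unit $1$ and the product of $P$.

\section{The embedding of $\Mr$}

We first spell out the morphisms of the glued category as maps of sets, and then show that the same maps describe the morphisms between the algebras $\cF P$.

\subsection{The morphisms of $\Mr$}\label{sectmr}

The objects of $\Mr$ are the monoids and the rings, and $\Mo$, $\An$ are full subcategories. By definition \cite{CC10}, there is no morphism from a ring to a monoid, and a morphism from a monoid $M$ to a ring $R$ is a ring homomorphism $g:\Z[M]\to R$. Here $\Z[M]$ is the monoid ring, with the zero of $M$ identified with $0$. As in \cite{CC19}, we identify $g$ with its restriction to $M$, which is an arbitrary homomorphism from $M$ to the multiplicative monoid of $R$. The composite of $g$ with $\psi:M'\to M$ in $\Mo$ and $\theta:R\to R'$ in $\An$ is defined as $\theta\circ g\circ\Z[\psi]$, and this restricts to $\theta\circ g|_M\circ\psi$.

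Thus the morphisms $P\to Q$ of $\Mr$ are the maps of sets $f:P\to Q$ such that
\begin{itemize}
\item[(a)] $f(0)=0$, $f(1)=1$ and $f(xy)=f(x)f(y)$;
\item[(b)] if $P$ is a ring, then $Q$ is a ring and $f(x+y)=f(x)+f(y)$;
\end{itemize}
and they compose as maps.

\subsection{The embedding theorem}\label{sectthm}

The following statement is Theorem~3.1 of \cite{CC19}. Its three parts are proved together.

\begin{thm}[Connes--Consani]\label{main}
$(i)$~The functor $M\mapsto\sss M$ from $\Mo$ to $\salg$ is fully faithful.\newline
$(ii)$~The functor $R\mapsto HR$ from $\An$ to $\salg$ is fully faithful.\newline
$(iii)$~Each morphism $f$ of $\Mr$ from a monoid $M$ to a ring $R$ is the first level of exactly one morphism $\tilde f:\sss M\to HR$. There is a unique functor $\cF:\Mr\to\salg$ which extends the functors of $(i)$ and $(ii)$ and sends each such $f$ to $\tilde f$. This functor is fully faithful.
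\end{thm}

\begin{proof}
Let $f:P\to Q$ be a morphism of $\Mr$. It sends summable families to summable families and preserves their sums. This follows from (b) if $P$ is a ring, and from $f(0)=0$ if $P$ is a monoid. Together with (a), this shows that
\[
\cF f:(a_i)\mapsto(f(a_i))
\]
commutes with the operations \eqref{ring}. So $\cF f$ is a morphism $\cF P\to\cF Q$, with first level $f$. Since the morphisms of $\Mr$ compose as maps, $\cF$ is a functor, and it extends the functors of $(i)$ and $(ii)$.

Conversely, let $\phi:\cF P\to\cF Q$ be a morphism of $\sss$-algebras. Its first level $f:P\to Q$ satisfies (a). For $K\subset I$, naturality with respect to the map $I_+\to1_+$ which sends $K$ to $1$ and everything else to $*$ gives
\begin{equation}\label{key}
\sum_{i\in K}\phi(a)_i=f\Big(\sum_{i\in K}a_i\Big),\qquad a\in\cF P(I_+).
\end{equation}
Taking $K=\{i\}$, we get $\phi(a)=(f(a_i))$. Suppose now that $P$ is a ring, so that $\cF P(2_+)=P^2$. The pair $(1,1)=\phi(1,1)$ is then summable in $Q$, hence $Q$ is a ring. Moreover \eqref{key} for $K=I=\{1,2\}$ reads $f(a_1)+f(a_2)=f(a_1+a_2)$. Thus $f$ satisfies (b), and $\phi=\cF f$.

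We have shown that, for all $P$ and $Q$, passing to the first level is a bijection
\[
\Hom_\salg(\cF P,\cF Q)\xrightarrow{\ \sim\ }\Hom_\Mr(P,Q)
\]
with inverse $f\mapsto\cF f$. This gives $(i)$, $(ii)$ and $(iii)$, with $\tilde f=\cF f$. The functor is unique because the conditions in $(iii)$ prescribe it on every object and every morphism.
\end{proof}

\begin{rem}\label{trivial}
The convention $0\neq1$ for monoids was used once, to see that $(1,1)$ is not summable in a monoid $Q$. If the one-element monoid $\mathbf 0$ is admitted, the proof therefore still applies to every pair $(P,Q)$ except the pairs $(R,\mathbf 0)$ with $R$ a ring. In particular $(i)$ and $(ii)$ remain true. For the excepted pairs fullness fails: $\sss\mathbf 0$ is terminal in $\salg$, so it receives a morphism from $HR$, whereas $\Hom_\Mr(R,\mathbf 0)=\emptyset$. Hence the convention, which is tacit in \cite{CC19}, is necessary for $(iii)$.
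\end{rem}

\begin{rem}
The proof uses neither subtraction nor the commutativity of the product. It applies word for word to the category of all pointed monoids with $0\neq 1$ and all semirings, commutative or not, with morphisms defined by (a) and (b), reading ``semiring'' for ``ring''.
\end{rem}

\section{Relation with earlier work}\label{sectrel}

The four parts of the proof in \cite{CC19} compare with the argument above as follows.
\begin{enumerate}
\item The adjunction between $M\mapsto\sss M$ and $A\mapsto A(1_+)$ is established in Lemma~2.1$(i)$ and Proposition~2.2$(i)$ of \cite{CC19}, and earlier in \cite[Proposition~3.3]{CC16}. It requires one to extend a map from the first level to all levels of an arbitrary $\sss$-algebra, and to verify that the extension is natural and multiplicative. The adjunction has other uses, but Theorem~\ref{main} does not need it, since all the targets involved have coordinates.
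\item The full faithfulness of $H$ is quoted from \cite{DGM}. A proof is given in \cite[Proposition~3.5]{CC16}, and it is the closest antecedent of ours: the use of the projections and of the sum map in \eqref{key} comes from there. Lemma~\ref{coord} is what allows that argument to run when the source or the target is a monoid.
\item The absence of morphisms $HR\to\sss M$ rests on Lemma~2.1$(ii)$ of \cite{CC19}, which is written for $M=\{0,1\}$. There one doubles a family and examines the fixed points of the involution of $k_+\vee k_+$. Of this argument only the diagonal pair $(1,1)$ remains, and its image is read off from \eqref{key}.
\item The comparison of the composition laws is left to the reader in \cite{CC19}. It is immediate once morphisms on both sides are maps of underlying sets.
\end{enumerate}

Summable families in a partial abelian monoid are a classical tool of topology; see G.~Segal \cite{Se73} and K.~Shimakawa \cite{Sh}. Monoids and rings appear as the two extreme cases of a partially defined addition in the work of A.~Deitmar \cite{De}, O.~Lorscheid \cite{Lo} and S.~Okuyama \cite{Ok}. For the additive structure alone, J.~Beardsley and S.~Nakamura \cite{BN} construct a fully faithful nerve from sets with a multivalued addition to $\Gamma$-sets, and L.~Xu \cite{Xu1} extends it to operations of all arities. Xu also describes the morphisms into an Eilenberg--MacLane $\Gamma$-set in coordinates \cite[\S5]{Xu1}, and notes that an element of a spherical $\Gamma$-set has at most one non-zero coordinate, so that $1+1$ is undefined there (\cite[\S3]{Xu1}, \cite[\S2]{Xu2}).

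These nerve theorems cover many more objects than those of $\Mr$. To derive Theorem~\ref{main} from them, one would have to construct the nerve, prove its full faithfulness, identify it on monoids and on rings, and then treat the products. The contribution of the present note is that none of this, and neither of the arguments (1) and (3), is required: the identity \eqref{key} suffices.

\end{document}
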